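\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\numberwithin{equation}{section}

\title[Macroscopic control of Landau--Coulomb singularities]{Macroscopic control of singularities for the inhomogeneous Landau equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove pointwise \emph{a priori} estimates for the three-dimensional inhomogeneous Landau--Coulomb equation, assuming that the mass, energy and entropy densities are bounded and that there is no vacuum. With no other hypothesis, the solution is bounded and decays outside a ball of velocities. If the entropy density and entropy flux are also H\"older continuous with exponent above $7/10$, the solution is bounded everywhere. Consequently, every singularity that forms from smooth, rapidly decaying data can be detected from the macroscopic fields.
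\end{abstract}
\maketitle

\section{Introduction}

The phase space density $f(t,x,v)\geq 0$ of particles undergoing Coulomb collisions obeys the Landau equation
\begin{equation}\label{e:landau}
\partial_t f + v\cdot\nabla_x f = \cQ(f) := \nabla_v\cdot(\bar a\nabla_v f - \bar b f) = \bar a : D_v^2 f + f^2,
\end{equation}
for $t\in[0,T]$ and $x,v\in\R^3$. The coefficients are the convolutions in velocity $\bar a = a*f$ and $\bar b = b*f$, where
\[
a(z) = \frac{1}{8\pi|z|}\left(I - \frac{z\otimes z}{|z|^2}\right),\qquad b(z) = \nabla\cdot a(z) = -\frac{z}{4\pi|z|^3},\qquad \nabla\cdot b = -\delta_0 .
\]
In the usual family of kernels, this is the case $d=3$, $\gamma=-3$. The \emph{entropy density} and the \emph{entropy flux} are
\[
H(t,x) = \int_{\R^3} f\log f\dd v,\qquad J(t,x) = \int_{\R^3} v f\log f\dd v.
\]
Throughout the paper, we suppose that for all $t$ and $x$,
\begin{equation}\label{e:hydro}
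0<m_0\leq\int_{\R^3} f\dd v\leq M_0,\qquad \int_{\R^3}|v|^2 f\dd v\leq E_0,\qquad H(t,x)\leq H_0 .
\end{equation}

For $\gamma\in(-2,0]$, Cameron, Silvestre and Snelson \cite{CSS} showed that \eqref{e:hydro} implies a pointwise bound for $f$. This was a key step in proving that, for such potentials, a singularity must show up in the macroscopic quantities. The Coulomb case is the one that describes a plasma. There, the term $f^2$ is supercritical with respect to \eqref{e:hydro}, and one has to consider the possibility that $f$ blows up while the macroscopic quantities remain smooth. We rule out this possibility when $H$ and $J$ are counted among those quantities.

By a \emph{solution} we mean a classical solution, $C^1$ in $(t,x)$ and $C^2$ in $v$, such that $f$ and these derivatives are $O(|v|^{-10})$ uniformly in $(t,x)$ and bounded. This only serves to justify the computations, and no constant depends on it. Solutions periodic in $x$ are included. We write $\theta(t) = \min\{t,1\}$.

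The first theorem uses nothing beyond \eqref{e:hydro}.

\begin{theorem}\label{t:decay}
Let $f$ be a solution of \eqref{e:landau} satisfying \eqref{e:hydro}, and let $\eps\in(0,1/8]$. There is $R_0\geq 2$, depending only on $\eps$, $m_0$, $M_0$, $E_0$ and $H_0$, such that
\[
f(t,x,v)\leq 5\,\theta(t)^{-5/4}|v|^{-1/4+\eps}\qquad\text{whenever } t>0 \text{ and } |v|\geq R_0\,\theta(t)^{-2}.
\]
\end{theorem}

This estimate holds however large $f$ may be at the remaining velocities. To control those, we assume that for some $\alpha\leq1$ and $\Lambda\geq 1$,
\begin{equation}\label{e:holder}
H(t_1,x) - H(t_2,x)\leq\Lambda(t_2-t_1)^\alpha,\qquad |J(t,x)-J(t,y)|\leq\Lambda|x-y|^\alpha,
\end{equation}
for all $x,y,t$ and $t_1<t_2$.

\begin{theorem}\label{t:main}
Let $\alpha\in(7/10,1]$ and $\omega = \frac13(\alpha-\frac7{10})$. If $f$ is a solution of \eqref{e:landau} satisfying \eqref{e:hydro} and \eqref{e:holder}, then
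\[
f(t,x,v)\leq C\Lambda^{1/\omega}\,\theta(t)^{-8/\omega}\qquad\text{in }(0,T]\times\R^6,
\]
where $C$ depends only on $\alpha$, $m_0$, $M_0$, $E_0$ and $H_0$.
\end{theorem}

Neither estimate depends on $T$ or on the initial data. When $\alpha\in(7/10,1)$, every solution on a compact time interval satisfies \eqref{e:holder} with some $\Lambda$, because $s\log s$ is locally $C^\alpha$. Thus, under \eqref{e:hydro}, the following statement characterizes blow-up.

\begin{corollary}\label{c:blowup}
Let $f$ be the Schwartz class solution of \eqref{e:landau} on $\mathbb T^3\times\R^3$ with given Schwartz initial data. Suppose that its maximal time of existence $T_*$ is finite and that \eqref{e:hydro} holds on $[0,T_*)$. Fix $\alpha\in(7/10,1)$, and let $\Lambda(t)\geq1$ be the best constant in \eqref{e:holder} on $[0,t]$. Then $\Lambda(t)\geq c\,(T_*-t)^{-\omega}$ on $[T_*/2,T_*)$, for some $c>0$.
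\end{corollary}

The full analogue of \cite{CSS} would be Theorem \ref{t:main} without \eqref{e:holder}. We do not prove that statement, and we do not know whether it is true. The exponent $7/10$ is probably not optimal either. Heuristically, the smallest bump of height $k$ that can compete with the diffusion has width $k^{-1/2}$ in $v$ and $\ell = k^{-3/2}$ in $x$. In its own frame, it carries an entropy flux of order $k^{-1} = \ell^{2/3}$. This suggests the threshold $2/3$.

\subsection{Related work}
For moderately soft potentials, the bound in \cite{CSS} combines with the H\"older estimate in \cite{GIMV} and the Schauder theory in \cite{HS} to give smoothness. The lower bound on the mass and the bound on the entropy were removed in \cite{HST}. The parallel theory for the Boltzmann equation is surveyed in \cite{IS}, where very soft potentials are listed as an open problem. For $\gamma\in(\sqrt3,2]$, solutions that implode in finite time were constructed in \cite{BCGJVY}.

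For the inhomogeneous Coulomb equation, the continuation criteria that we know of assume integrability of $f$ well beyond $L\log L$. Snelson and Solomon \cite{SS} use a bound in $L^\infty_{t,x}L^p_v$ with $p>3/2$, together with a moment bound. Golding and Henderson \cite{GH} use only a bound in $L^1_tL^\infty_{x,v}$; their work was subsequently extended with Silvestre in \cite{GHS}. Whether a purely kinetic singularity is possible is raised as an open question in \cite{GH}. To our knowledge, Theorem \ref{t:decay} is the first pointwise estimate for this equation that depends only on \eqref{e:hydro}, and Theorem \ref{t:main} is the first regularity criterion involving only the thermodynamic densities and fluxes.

In the homogeneous case, Guillen and Silvestre \cite{GS} excluded blow-up using the monotonicity of the Fisher information. Xu \cite{Xu} then obtained an $L^\infty$ bound in terms of mass, energy and entropy. No such monotonicity is available in the presence of transport.

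Several of our tools come from the homogeneous theory. The $L^3$ estimate for the entropy production in Lemma \ref{l:morrey} is due to Desvillettes \cite{D}. De Giorgi's method for the truncated entropy was introduced by Golse, Gualdani, Imbert and Vasseur \cite{GGIV}, and localized in velocity in \cite{GIJV,Xu}. Lemma \ref{l:entropy} is a version of their identities. The idea behind Lemma \ref{l:poincare}, that collisions within a level set make up for the weak radial diffusion, appears in the mixed Nash inequality of \cite{Xu}. To treat the variable $x$ with no upper bound on $\bar a$, we use Serre's compensated integrability \cite{Serre}. The comparison with a Kolmogorov equation in Section \ref{s:global} follows \cite{PP,GIMV}.

\subsection{Organization of the paper}
Section \ref{s:prelim} collects the estimates for the coefficients and the truncated entropy. In Section \ref{s:local}, we show that $f$ is bounded as soon as its mass above a certain level is smaller than a fixed power of the parameters. Both theorems are then proved by showing that each increase of the level reduces that mass by a small power. This is done for large velocities in Section \ref{s:decay}, and for the other velocities in Section \ref{s:global}. Appendix \ref{s:A} contains a lemma on the Kolmogorov equation.

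\subsection{Notation}
Constants that depend only on $m_0$, $M_0$, $E_0$ and $H_0$ are called universal. The symbol $\lesssim$ denotes inequality up to such a constant, and subscripts indicate any further dependence. We put $\cT = \partial_t+v\cdot\nabla_x$, $\nabla=\nabla_v$ and $\vv = (1+|v|^2)^{1/2}$. For a symmetric matrix $A$, we write $A[\xi,\xi'] = A\xi\cdot\xi'$ and $A[\xi] = A[\xi,\xi]$. In double integrals over $(v,v_*)$, the kernels $a$ and $b$ are evaluated at $v-v_*$, and a star means evaluation at $v_*$.

\section{The coefficients and the truncated entropy}\label{s:prelim}

In the first two lemmas, $t$ and $x$ are fixed.

\begin{lemma}\label{l:coeff}
Assume \eqref{e:hydro}.
\begin{enumerate}
\item[(a)] We have $\int f|\log f|\dd v\lesssim1$.
\item[(b)] If $0\leq w\leq\min\{f,k\}$, then $w*|\cdot|^{-j}\lesssim k^{j/3}$ for $j=1,2$.
\item[(c)] There is a universal $R_1$ such that $w_0 := \min\{f,1\}\one_{B_{R_1}}$ satisfies
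\[
(a*w_0)(v)[\xi]\gtrsim\vv^{-3}\left(|\xi|^2+|v\times\xi|^2\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $f\log(1/f)\leq |v|^2f+Ce^{-|v|^2/2}$. For (b), split the convolution at radius $k^{-1/3}$.

By (a) and the energy bound, the set $B_{R_1}\cap\{f\leq K\}$ carries mass at least $m_0/2$ for some universal $R_1$ and $K\geq1$. Hence $\int w_0\geq m_0/(2K)$. For a unit vector $\xi$, the quantity $|(v-v_*)\times\xi|$ is the distance from $v_*$ to a line. Since $w_0\leq\one_{B_{R_1}}$, a tube of small universal radius contains at most half of the mass of $w_0$. Therefore
\[
\int w_0(v_*)|(v-v_*)\times\xi|^2\dd v_*\gtrsim|\xi|^2.
\]
The same integral controls $|v\times\xi|^2$, because $|v\times\xi|\leq|(v-v_*)\times\xi|+R_1|\xi|$. Now (c) follows from $a(z)[\xi] = |z\times\xi|^2/(8\pi|z|^3)$.
\end{proof}

Given a level $\kappa>0$, we define
\[
g = (f-\kappa)_+,\qquad h = \log_+(f/\kappa),\qquad G = (\sqrt f-\sqrt\kappa)_+,\qquad\beta = fh-g.
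\]
These functions are Lipschitz and compactly supported in $v$. They satisfy
\[
f\nabla h = \nabla g,\qquad \sqrt f\,\nabla h = 2\nabla G,\qquad 0\leq\beta\leq fh,\qquad \cT\beta = h\,\cQ(f).
\]

\begin{lemma}\label{l:entropy}
Let $\zeta:\R^3\to[0,1]$ be smooth with $|\nabla\zeta|\leq L$, and let $0\leq w\leq f$. Put $S_\zeta = \{f>\kappa\}\cap\operatorname{supp}\zeta$ and $U = f*|\cdot|^{-1}$. Then, with $C$ universal,
\[
\int\zeta^2h\,\cQ(f)+\int\zeta^2(a*w)[\nabla G]\leq\frac12\mathcal X+\kappa\int\zeta^2g+C\int_{S_\zeta}\left(L\kappa^{2/3}+L^2U\right)f(1+h)^2,
\]
where $\mathcal X = \iint\zeta\zeta_*w_*\,a[\nabla g,\nabla h_*]$.
\end{lemma}

\begin{proof}
Since $\bar b = a*(f\nabla h)+b*\min\{f,\kappa\}$, an integration by parts gives $\int\zeta^2h\,\cQ(f) = -I_1+I_2$, with
\[
I_1 = \iint ff_*\,a[\nabla(\zeta^2h),\nabla h-\nabla h_*],\qquad I_2 = \int f\nabla(\zeta^2h)\cdot(b*\min\{f,\kappa\}).
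\]
We have $f\nabla(\zeta^2h) = \nabla(\zeta^2g)+\beta\nabla\zeta^2$. From $\nabla\cdot b=-\delta_0$ and Lemma \ref{l:coeff}(b),
\[
I_2\leq\kappa\int\zeta^2g+CL\kappa^{2/3}\int_{S_\zeta}fh.
\]

Let $Y = \zeta\nabla h$ and $\mathcal P = \frac12\iint ff_*\,a[Y-Y_*]$. Insert in $I_1$ the identities
\[
\nabla(\zeta^2h) = \zeta(Y+2h\nabla\zeta),\qquad\zeta(\nabla h-\nabla h_*) = Y-Y_*-(\zeta-\zeta_*)\nabla h_*.
\]
After symmetrizing the two terms that do not contain $\nabla\zeta$, we get
\begin{align*}
I_1 = \mathcal P&+2\iint ff_*h\,a[\nabla\zeta,Y-Y_*]\\
&-\frac12\iint(\zeta-\zeta_*)^2a[\nabla g,\nabla g_*]-2\iint fh(\zeta-\zeta_*)\,a[\nabla\zeta,\nabla g_*].
\end{align*}
By Young's inequality, the second term is at least $-\frac12\mathcal P-CL^2\int_{S_\zeta}Ufh^2$. In the last two terms, we move the derivatives of $g$ and $g_*$ onto the kernels. We have
\begin{gather*}
\partial_{v_i}\partial_{v_{*j}}\left((\zeta-\zeta_*)^2a_{ij}\right) = -2a[\nabla\zeta,\nabla\zeta_*]-2(\zeta-\zeta_*)\,b\cdot(\nabla\zeta+\nabla\zeta_*),\\
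\left|\partial_{v_{*j}}\left((\zeta-\zeta_*)a_{ij}\right)\right|\lesssim L|v-v_*|^{-1}.
\end{gather*}
The first kernel is $O(L^2|v-v_*|^{-1})$, and it vanishes unless $v$ or $v_*$ lies in $\operatorname{supp}\zeta$. So both terms are bounded in absolute value by $CL^2\int_{S_\zeta}Uf(1+h)$. Thus $I_1\geq\frac12\mathcal P-CL^2\int_{S_\zeta}Uf(1+h)^2$. Finally,
\[
\mathcal P\geq\frac12\iint fw_*\left(a[Y]-2a[Y,Y_*]\right) = 2\int\zeta^2(a*w)[\nabla G]-\mathcal X.\qedhere
\]
\end{proof}

Hypothesis \eqref{e:holder} enters the paper only through the next lemma.

\begin{lemma}\label{l:morrey}
Assume \eqref{e:hydro} and \eqref{e:holder}, and let $Z(t,x) = \|\vv^{-3}f(t,x,\cdot)\|_{L^3(\R^3)}$. For every $\ell\leq1$, every $y\in\R^3$ and $0\leq t_1<t_2\leq T$ with $t_2-t_1\leq\ell$,
\[
\int_{t_1}^{t_2}\int_{B_\ell(y)}Z\dd x\dd t\lesssim\Lambda\ell^{3+\alpha}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:entropy} with $\zeta=1$, $\kappa<1$ and $w=\min\{f,1\}$. Then $w\nabla h = \nabla\Psi$, where
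\[
\Psi = \int_\kappa^{\max\{f,\kappa\}}\min\{s,1\}\frac{\mathrm ds}s\leq1+\log_+f.
\]
Hence $\mathcal X = \int g\Psi\lesssim1$. By Lemma \ref{l:coeff}(c) and the Sobolev inequality for $\vv^{-3/2}G$,
\[
\partial_t\int\beta\dd v+\nabla_x\cdot\int v\beta\dd v+c\,\|\vv^{-3}G^2\|_{L^3}\leq C.
\]
By conservation of mass, we may replace $\beta$ with
\[
\beta+(1+\log\kappa)f = f\log\max\{f,\kappa\}+\min\{f,\kappa\}.
\]
This function is dominated by $f|\log f|+f$, and it tends to $f\log f$ as $\kappa\to0$. For $0\leq\phi\in C_c^1(\R^3)$, we obtain
\[
c\int_{t_1}^{t_2}\!\!\int\phi Z\leq\int\phi\,\big(H(t_1,\cdot)-H(t_2,\cdot)\big)+\int_{t_1}^{t_2}\!\!\int\Big((J(t,x)-J(t,y))\cdot\nabla_x\phi+C\phi\Big).
\]
Take $\one_{B_\ell(y)}\leq\phi\leq\one_{B_{2\ell}(y)}$ with $|\nabla_x\phi|\lesssim1/\ell$, and use \eqref{e:holder}.
\end{proof}

\section{Local estimates}\label{s:local}

This section uses only \eqref{e:hydro}. We need two known results. The first is \cite[Lemma 4.3]{HL}, and the second is the compactly supported case of the main inequality of \cite{Serre}.

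\begin{lemma}\label{l:HL}
Let $\varphi\geq0$ be bounded on $[s_0,s_1]$, and let $B,q\geq0$. If $\varphi(s')\leq\frac12\varphi(s)+B(s-s')^{-q}$ whenever $s_0\leq s'<s\leq s_1$, then $\varphi(s_0)\leq C_qB(s_1-s_0)^{-q}$.
\end{lemma}

\begin{theorem}[Serre]\label{t:serre}
Let $\Sigma$ be an integrable, compactly supported field of symmetric positive semidefinite $4\times4$ matrices on $\R^4$. If its row-wise divergence is a measure of finite total variation $\|\operatorname{Div}\Sigma\|$, then
\[
\int_{\R^4}(\det\Sigma)^{1/3}\leq C\|\operatorname{Div}\Sigma\|^{4/3},
\]
with $C$ an absolute constant.
\end{theorem}

Fix a point $z_0 = (t_0,x_0,v_0)$ and numbers $0<\tau\leq\theta(t_0)$, $V\geq1$ and $k>0$. We require that
\begin{equation}\label{e:admissible}
|v_0|\leq2V,\qquad\text{and either}\quad k\geq1\quad\text{or}\quad|v_0|\geq V+R_1.
\end{equation}
Let $P = 2+V+\tau^{-1}+k+k^{-1}$. For $s\in[1/4,1]$, define
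\[
\Omega_s = (t_0-s\tau,t_0]\times B_{sV}(x_0),\qquad Q_s = \Omega_s\times B_{sV}(v_0).
\]
We measure the dissipation with the matrix
\[
A = a*w,\qquad w = \max\{w_0,\ k\one_{\{f>k\}}\}\leq f.
\]
For $\kappa\in[k,4k]$ and fixed $(t,x)$, put
\[
S = \{f>\kappa\}\cap B_{sV}(v_0),\qquad m = \int_Sf\dd v,\qquad n = m+V^3\int_SA[\nabla G]\dd v.
\]
Let $\cM(\kappa,s)$ and $\cN(\kappa,s)$ be the integrals of $m$ and $n$ over $\Omega_s$.

We record three facts. Since $A\gtrsim V^{-3}I$ in $B_V(v_0)$, the Sobolev inequality gives
\begin{equation}\label{e:sobolev}
\|G^2\|_{L^1(S)}\leq m\leq\min\{M_0,n\},\qquad\|G^2\|_{L^3(S)}\lesssim n.
\end{equation}
Next, $f\leq4G^2$ wherever $f\geq4\kappa$. Finally, if $\kappa+\delta k\leq\kappa'\leq4k$, then
\begin{equation}\label{e:levels}
f\leq64\,\delta^{-2}G^2\qquad\text{on }\{f>\kappa'\}.
\end{equation}

The following Caccioppoli inequality is linear in the mass, although no bound on $f$ or $\bar a$ is assumed.

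\begin{proposition}\label{p:cacc}
For $\eta\in(0,1/6]$, $\kappa\in[k,4k]$ and $1/4\leq s'<s\leq1$,
\[
\cN(\kappa,s')\lesssim_\eta(s-s')^{-9}P^{6\eta}\,V^3(\tau^{-1}+k)\,\cM(\kappa,s).
\]
\end{proposition}

\begin{proof}
Let $\delta = s-s'$. We apply Lemma \ref{l:entropy} with the function $w$ above, and with $\zeta$ equal to $1$ in $B_{s'V}(v_0)$, supported in $B_{(s'+\delta/2)V}(v_0)$, and such that $L\lesssim(\delta V)^{-1}$.

By \eqref{e:admissible}, $w=k$ on $S$. Integrating by parts in both variables,
\[
\mathcal X = k\iint gh_*\,\partial_{v_i}\partial_{v_{*j}}(\zeta\zeta_*a_{ij})\leq k\int\zeta^2gh+C\delta^{-2}\int_Sg\,\Big((kh)*\big(|\cdot|^{-1}+|\cdot|^{-2}\big)\Big).
\]
We have $\|kh\|_{L^1}\leq M_0$, and $\|kh\|_{L^4}^4\lesssim k^3$ because $h^4\lesssim f/k$. By H\"older's inequality, the convolution is $\lesssim1+k$. Hence $\mathcal X\lesssim\delta^{-2}(1+k)\int_Sf(1+h)$.

To estimate $U$ on $\operatorname{supp}\zeta$, we split $f$ into three parts. The part outside $B_{sV}(v_0)$ contributes $\lesssim\delta^{-1}$. The part where $f\leq4\kappa$ contributes $\lesssim k^{1/3}$. The rest is at most $4G^2\one_S$, so by \eqref{e:sobolev} it contributes $\lesssim nR+m/R$ for every $R>0$. Therefore
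\[
U\lesssim\delta^{-1}+k^{1/3}+\sqrt{mn}\qquad\text{on }\operatorname{supp}\zeta.
\]
Since $(1+h)^2\lesssim_\eta(f/k)^{2\eta/3}$ on $S$, interpolation in \eqref{e:sobolev} also gives
\[
\int_Sf(1+h)^2\lesssim_\eta m+k^{-2\eta/3}m^{1-\eta/3}n^\eta\lesssim P^\eta m^{1-\eta}n^\eta.
\]
Using $m\leq M_0$ once more, we arrive at
\[
\int\zeta^2\,\cT\beta+\int\zeta^2A[\nabla G]\lesssim_\eta\delta^{-3}P^\eta\left((1+k)m^{1-\eta}n^\eta+V^{-2}m^{1/2-\eta}n^{1/2+\eta}\right).
\]

Multiply by a cutoff $\phi(t,x)$ that equals $1$ in $\Omega_{s'}$ and vanishes outside $\Omega_s$, and integrate over $t\leq t_0$. We can take $|\cT\phi|\lesssim(\delta\tau)^{-1}$ in $Q_1$, since $|v|\leq3V$ there. The boundary term at $t_0$ is nonnegative, and $\beta\leq fh$. Put $\Theta = V^3(\tau^{-1}+k)$, so that $V^3\leq\Theta\leq P^4$. With $\cM$ and $\cN$ evaluated at $(\kappa,s)$, the inequalities of H\"older and Young yield
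\begin{align*}
\cN(\kappa,s')&\leq\cM+C_\eta\delta^{-3}P^\eta\left(\Theta\,\cM^{1-\eta}\cN^\eta+V\cM^{1/2-\eta}\cN^{1/2+\eta}\right)\\
&\leq\tfrac12\cN+C_\eta\delta^{-9}\left((P^\eta\Theta)^{1/(1-\eta)}+(P^\eta V)^3\right)\cM\\
&\leq\tfrac12\cN+C_\eta\delta^{-9}P^{6\eta}\Theta\,\cM.
\end{align*}
As $\cM$ is nondecreasing in $s$, Lemma \ref{l:HL} finishes the proof.
\end{proof}

The usual averaging lemmas would require an upper bound on $\bar a$. We use Theorem \ref{t:serre} in their place.

\begin{lemma}\label{l:gain}
Let $k\leq\kappa<\kappa'\leq4k$, $1/4\leq s'<s\leq1$ and $\delta = \min\{s-s',(\kappa'-\kappa)/k\}$. There is an absolute constant $q$ such that
\[
\cM(\kappa',s')\lesssim(P/\delta)^q\,\cM(\kappa,s)^{13/12}.
\]
\end{lemma}

\begin{proof}
In this proof, $\preceq$ denotes inequality up to a universal constant times an absolute power of $P/\delta$. We take $S$, $m$ and $n$ at level $\kappa$ and size $s'' = s'+\delta/2$, and abbreviate $\cM = \cM(\kappa,s)$. By Proposition \ref{p:cacc}, $\int_{\Omega_{s''}}n\preceq\cM$.

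Let $\Phi$ be a convex $C^2$ function with $\Phi=0$ on $[0,\kappa]$ and $\Phi'=1$ on $[(\kappa+\kappa')/2,\infty)$. Writing $\Phi$ for $\Phi(f)$, we have
\[
0\leq\Phi\leq f\one_{\{f>\kappa\}},\qquad0\leq f\Phi'-\Phi\leq\kappa'\one_{\{f>\kappa\}},\qquad\Phi\geq\tfrac12\delta k\,\one_{\{f>\kappa'\}},
\]
and
\begin{equation}\label{e:renormalized}
\cT\Phi = \nabla\cdot(\bar a\nabla\Phi-\bar b\Phi)-\Phi''\bar a[\nabla f]+f(f\Phi'-\Phi).
\end{equation}
Let $\chi$ be a cutoff on $\{t\leq t_0\}$ that equals $1$ in $Q_{s'}$ and vanishes outside $Q_{s'+\delta/4}$. For $\psi=\chi$ or $\psi=v_i\chi$, equation \eqref{e:renormalized} implies
\begin{gather}
\partial_t\int\psi\Phi\dd v+\nabla_x\cdot\int v\psi\Phi\dd v = -\int\psi\Phi''\bar a[\nabla f]\dd v+\mathcal R_\psi,\label{e:moments}\\
\mathcal R_\psi = \int\Big(\Phi\,(\cT\psi+\bar a:D^2\psi+2\bar b\cdot\nabla\psi)+\psi f(f\Phi'-\Phi)\Big)\dd v.\nonumber
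\end{gather}
We have $|\bar a|+|\bar b|\lesssim1+f*|\cdot|^{-2}$. Splitting $f$ as in the previous proof, this is $\preceq1+(G^2\one_S)*|\cdot|^{-2}$ on the support of $\chi$. We split the factor $\Phi\leq f$ at height $4\kappa$ too, and use Lemma \ref{l:coeff}(b) for its lower part. The Hardy--Littlewood--Sobolev inequality and \eqref{e:sobolev} then give
\[
|\mathcal R_\psi|\preceq m+\iint_{S\times S}\frac{G^2G_*^2}{|v-v_*|^2}\lesssim m+\|G^2\|_{L^{3/2}(S)}^2\lesssim m+mn\lesssim n.
\]
Integrating \eqref{e:moments} with $\psi=\chi$, we find
\[
\int_{\{t=t_0\}}\chi\Phi+\int_{\{t<t_0\}}\chi\Phi''\bar a[\nabla f]\preceq\cM.
\]

Now consider the matrix field
\[
\Sigma(t,x) = \one_{\{t<t_0\}}\int\chi\Phi\,(1,v)\otimes(1,v)\dd v.
\]
Its divergence in $(t,x)$ consists of the right-hand sides of \eqref{e:moments} and a jump at $t_0$. Since $|v|\leq3V$ on the support of $\chi$, the last two estimates show that $\|\operatorname{Div}\Sigma\|\preceq\cM$.

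If a bounded set $F\subset\R^3$ has measure $\mu>0$ and covariance matrix $\mathsf C$, then
\[
\det\int_F(1,v)\otimes(1,v)\dd v = \mu^4\det\mathsf C\gtrsim\mu^6.
\]
Indeed, by Chebyshev's inequality, half of $F$ lies in a translate of the ellipsoid $\{\mathsf C^{-1}[v]\leq6\}$. Apply this to $F = \{f>\kappa'\}\cap B_{s'V}(v_0)$, whose measure we denote by $\mu(t,x)$. Theorem \ref{t:serre} gives $\int_{\Omega_{s'}}\mu^2\preceq\cM^{4/3}$.

By \eqref{e:levels} and \eqref{e:sobolev}, $\int_Ff\preceq\mu^{2/3}n$. Also $\int_Ff\leq M_0$, so $\int_Ff\preceq\mu^{1/2}n^{3/4}$. We conclude that
\[
\cM(\kappa',s')\preceq\Big(\int_{\Omega_{s'}}\mu^2\Big)^{1/4}\Big(\int_{\Omega_{s''}}n\Big)^{3/4}\preceq\cM^{1/3+3/4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:small}
There is a universal $N_0$ such that $\cM(2k,1/2)\leq P^{-N_0}$ implies $f(z_0)\leq4k$.
\end{proposition}

\begin{proof}
Let $\cM_j = \cM\big((4-2^{1-j})k,\ \frac14(1+2^{-j})\big)$. Lemma \ref{l:gain} gives $\cM_{j+1}\leq CP^q2^{qj}\cM_j^{13/12}$. If $\cM_0^{1/12}\leq(CP^q2^{12q})^{-1}$, then $\cM_j\leq2^{-12qj}\cM_0$ by induction. This condition holds for $N_0$ large, since $P\geq2$. Thus $\cM(4k,1/4)=0$, and the conclusion follows by continuity.
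\end{proof}

\section{Decay estimates}\label{s:decay}

At speed $V$, the bulk of the plasma provides diffusion of size $V^{-1}$ in the tangential directions, but only $V^{-3}$ in the radial direction. The next lemma recovers the radial direction from the second part of $w$. We keep the notation of Section \ref{s:local}.

\begin{lemma}\label{l:poincare}
Let $|v_0|=2V$, with $V$ larger than a universal constant, and let $V^{-1/4}\leq k\leq V^{1/2}$. Put $\lambda = k^{4/5}V^{1/5}$. Then, for every $(t,x)$, $\kappa\geq k$ and $0<R\leq V-2$,
\[
\int_{B_R(v_0)}G^2\dd v\lesssim\frac1\lambda\int_{B_{R+2}(v_0)}A[\nabla G]\dd v.
\]
\end{lemma}

\begin{proof}
Let $r = k^{-2/5}V^{-3/5}\leq1$, so that $Vr^2 = 1/\lambda$ and $kV^2r^3 = \lambda/k$. For $u\in B_V(v_0)$, let $\mathcal C_u$ be a cube of side $r$ centered at $u$, with one axis parallel to $u$. It suffices to prove that
\begin{equation}\label{e:cube}
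\int_{\mathcal C_u}G^2\lesssim\frac1\lambda\int_{\mathcal C_u}A[\nabla G].
\end{equation}
Indeed, $B_{r/2}(u)\subset\mathcal C_u\subset B_r(u)$, and we can then integrate over $u\in B_{R+r/2}(v_0)$.

Use coordinates $(y,y_3)\in D\times(-r/2,r/2)$ in $\mathcal C_u$, where $D$ is a square and the third axis is parallel to $u$. Write vectors as $\xi = (\xi',\xi_3)$. For $v\in\mathcal C_u$ we have $|v-u|\leq1$, so Lemma \ref{l:coeff}(c) gives
\begin{equation}\label{e:tangential}
A[\xi]\gtrsim V^{-3}|u\times\xi|^2\geq V^{-1}|\xi'|^2.
\end{equation}
Let $F = \{f>k\}\cap\mathcal C_u$ and $\vartheta = |F|/r^3$. We may assume $\vartheta>0$. The energy bound implies
\[
\vartheta\lesssim(kV^2r^3)^{-1} = k/\lambda\leq V^{-1/10}.
\]
In particular, $\vartheta\leq1/4$ for $V$ large.

Let $\bar y$ be the mean of $y$ over $F$. Let $D'$ be the set of $y\in D$ such that $|y-\bar y|\geq r/4$ and the slice of $F$ over $y$ has length at most $2\vartheta r$. Then $|D'|\geq(\frac12-\frac\pi{16})r^2\geq r^2/4$. For $y\in D'$, the function $G(y,\cdot)$ vanishes outside a set of length $2\vartheta r<r$, and hence
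\[
\int G^2\dd y_3\leq4\vartheta^2r^2\int(\partial_3G)^2\dd y_3.
\]
Combining this with the Poincar\'e inequality $\int_DG^2\lesssim\int_{D'}G^2+r^2\int_D|\nabla_yG|^2$, we get
\begin{equation}\label{e:slices}
\int_{\mathcal C_u}G^2\lesssim\int_{\mathcal C_u}\left(\vartheta^2r^2(\partial_3G)^2\one_{D'}(y)+r^2|\nabla_yG|^2\right).
\end{equation}

For $v,v_*\in\mathcal C_u$, we have
\[
|y-y_*|^2\xi_3^2\leq2|(v-v_*)\times\xi|^2+6r^2|\xi'|^2\lesssim r^3a(v-v_*)[\xi]+r^2|\xi'|^2.
\]
Integrate over $v_*\in F$. If $y\in D'$, then $\int_F|y-y_*|^2\dd v_*\geq|F||y-\bar y|^2\geq\vartheta r^5/16$. Since $A\geq k\,a*\one_F$, we obtain
\[
\vartheta^2r^2\xi_3^2\lesssim\frac\vartheta kA[\xi]+r^2|\xi'|^2\qquad\text{for }y\in D'.
\]
Now \eqref{e:cube} follows from \eqref{e:slices} and \eqref{e:tangential}, because $\vartheta/k+Vr^2\lesssim1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decay}]
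Let $\tau = \theta(t_0)$ and $|v_0|\geq R_0\tau^{-2}$. We choose
\[
V = |v_0|/2,\qquad k = \tau^{-5/4}V^{-1/4+\eps}.
\]
For $R_0$ large, \eqref{e:admissible} holds and $\tau^{-1}\leq V^{1/2}$. Thus $V^{-1/4}\leq k\leq V^{1/2}$ and $P\leq6V$. Moreover, $\lambda = \tau^{-1}V^{4\eps/5}$ and $\lambda/k\geq V^{1/10}$, so that
\[
(\tau^{-1}+k)/\lambda\leq2V^{-4\eps/5}.
\]

Fix an integer $p$ with $p\eps/2\geq N_0+4$, and put
\begin{equation}\label{e:steps}
\kappa_j = \Big(1+\frac jp\Big)k,\qquad s_j = 1-\frac j{2p},\qquad0\leq j\leq p.
\end{equation}
Suppose $V\geq8p$. We apply \eqref{e:levels}, then Lemma \ref{l:poincare}, and then Proposition \ref{p:cacc} with $\eta=\eps/20$:
\[
\cM(\kappa_{j+1},s_{j+1})\lesssim_\eps\frac1{\lambda V^3}\,\cN\Big(\kappa_j,s_j-\frac1{4p}\Big)\lesssim_\eps V^{-\eps/2}\cM(\kappa_j,s_j).
\]
The mass bound gives $\cM(k,1)\lesssim V^3$. After $p$ steps, $\cM(2k,1/2)\lesssim_\eps V^{-N_0-1}$, which is less than $P^{-N_0}$ if $R_0$ is large. By Proposition \ref{p:small}, $f(z_0)\leq4k\leq5\tau^{-5/4}|v_0|^{-1/4+\eps}$.
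\end{proof}

\section{Global estimates}\label{s:global}

At bounded velocities, \eqref{e:hydro} does not make the sections of $\{f>k\}$ small enough for the argument of Section \ref{s:decay}. Lemma \ref{l:morrey} says that they are small on average in $(t,x)$. This will be sufficient, because transport and diffusion together spread the solution in $x$. Throughout this section, $\alpha$ and $\omega$ are as in Theorem \ref{t:main}.

\begin{lemma}\label{l:bulk}
Assume \eqref{e:holder}. In the setting of Section \ref{s:local}, suppose that $k\geq\tau^{-1}$ and that $f\leq\Gamma k$ in $[t_0-\tau,t_0]\times\R^6$. Then, for $\kappa,\kappa',s,s',\delta$ as in Lemma \ref{l:gain},
\[
\cM(\kappa',s')\lesssim_{\Gamma,\delta}\Lambda V^4k^{-2\omega}\cM(\kappa,s).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\Gamma$ and $\delta$. Let $E = Q_s\cap\{f>\kappa\}$ and $E' = Q_{s'}\cap\{f>\kappa'\}$. Since $k\leq f\leq\Gamma k$ on these sets, it is enough to compare their measures.

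\emph{Step 1: energy estimate.} By Lemma \ref{l:coeff}(b), $|\bar a|\lesssim k^{1/3}$ and $|\bar b|\lesssim k^{2/3}$. Letting $\Phi(f)$ tend to $g$ in \eqref{e:renormalized}, we get, in the sense of distributions,
\[
\cT g\leq\nabla\cdot(\bar a\nabla g-\bar bg)+\kappa f\one_{\{f>\kappa\}}.
\]
Let $\chi$ be a cutoff on $\{t\leq t_0\}$ that equals $1$ in $Q_{s'}$ and vanishes outside $Q_s$, with $|\cT\chi|\lesssim\tau^{-1}\leq k$ and $|\nabla\chi|\lesssim1$. Testing with $\chi^2g$ and using $\nabla\cdot\bar b=-f$,
\[
\int\chi^2\bar a[\nabla g]\lesssim\int_E\Big(g^2\big(|\cT\chi|+|\bar a||\nabla\chi|^2+|\bar b||\nabla\chi|\big)+f^3\Big)\lesssim k^3|E|.
\]
The function $u = \chi^2g$, extended by zero to earlier times, satisfies $\cT u\leq\nabla\cdot F+F_0$, where
\[
F = \chi^2(\bar a\nabla g-\bar bg),\qquad F_0 = g\,\cT\chi^2-\nabla\chi^2\cdot(\bar a\nabla g-\bar bg)+\chi^2\kappa f\one_{\{f>\kappa\}}.
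\]
We have $|\bar a\nabla g|^2\lesssim k^{1/3}\bar a[\nabla g]$, and $\bar a\gtrsim V^{-3}I$ in $Q_1$. Therefore, with norms in $L^2(\{t<t_0\})$,
\[
\|\nabla u\|^2\lesssim V^3k^3|E|,\qquad\|F\|^2\lesssim k^{10/3}|E|,\qquad\|F_0\|^2\lesssim k^4|E|.
\]

\emph{Step 2: comparison with a diffusion process.} Choose the following scales of velocity, time and length:
\[
r = k^{-1/2-\omega},\qquad\sigma = k^{-7/6-2\omega},\qquad\ell = r\sigma = k^{-5/3-3\omega}.
\]
Lemma \ref{l:kolmogorov} gives $u(t)\leq\mathcal K_\rho u(t-\rho)+e(t)$ for $0<\rho\leq\sigma$, with
\[
\|e\|^2\lesssim r^2\|\nabla u\|^2+\frac{\sigma^2}{r^2}\|F\|^2+\sigma^2\|F_0\|^2\lesssim V^3k^{2-2\omega}|E|.
\]
We average over $\rho\in[\sigma/2,\sigma]$ and integrate over $E'$. Since $\delta k\one_{E'}\leq u\leq\Gamma k\one_E$,
\begin{equation}\label{e:hit}
\delta k|E'|\leq\Gamma k|E|\sup_E\Pi+\|e\|\,|E'|^{1/2},
\end{equation}
where
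\[
\Pi(t,x,v) = \frac2\sigma\int_{\sigma/2}^\sigma\mathbb P\big((t+\rho,X_\rho,W_\rho)\in E'\big)\dd\rho,
\]
and $(X,W)$ is the process of Appendix \ref{s:A} starting from $(x,v)$.

\emph{Step 3: the process rarely visits $E'$.} Fix $(t,x,v)\in E$, and set $Z=0$ after time $t_0$. The section of $E'$ over any point $(t',y)$ satisfies $|E'_{t',y}|^{1/3}\lesssim V^3Z(t',y)/k$. Given $X_\rho$, the velocity $W_\rho$ has a density bounded by $Cr^{-3}$. Using $\min\{1,\xi\}\leq\xi^{1/3}$ for $\xi\geq0$, we deduce that
\[
\mathbb P\big((t+\rho,X_\rho,W_\rho)\in E'\big)\lesssim\frac{V^3}{kr}\,\mathbb E\,Z(t+\rho,X_\rho).
\]

Divide $[\sigma/2,\sigma]$ into at most $2\sigma/\ell$ intervals $I$ of length at most $\ell$. For $\rho\in I$, the mean $x+\rho v$ of $X_\rho$ stays in a segment of length $3V\ell$. The density of $X_\rho$ at distance $d$ from that segment is at most $C\ell^{-3}e^{-cd^2/\ell^2}$. Tile $\R^3$ with cubes of side $\ell$. The suprema of $e^{-cd^2/\ell^2}$ over these cubes add up to $O(V)$. Applying Lemma \ref{l:morrey} in each cube, we get
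\[
\int_I\mathbb E\,Z(t+\rho,X_\rho)\dd\rho\lesssim\Lambda V\ell^\alpha.
\]
Summing over the intervals gives $\Pi\lesssim\Lambda V^4\ell^{\alpha-1}/(kr)$. The power of $k$ in this expression is
\[
\Big(\frac53+3\omega\Big)(1-\alpha)-\frac12+\omega\leq-\frac53\Big(\alpha-\frac7{10}\Big)+2\omega = -3\omega.
\]
Inserting this in \eqref{e:hit} and using Young's inequality, we obtain $|E'|\lesssim\Lambda V^4k^{-2\omega}|E|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $R_0$ be given by Theorem \ref{t:decay} with $\eps=1/8$. Let $K = \sup\theta(t)^{8/\omega}f(t,x,v)$, which is finite and positive. Choose $z_0$ such that $\theta_0^{8/\omega}f(z_0)>K/2$, where $\theta_0 = \theta(t_0)$, and put $V = R_0\theta_0^{-2}$.

If $|v_0|\geq V$, then $f(z_0)\leq5\theta_0^{-5/4}$ by Theorem \ref{t:decay}, and so $K\leq10$.

If $|v_0|<V$, we take $\tau = \theta_0/2$ and $k = f(z_0)/5$. For $t\in[t_0-\tau,t_0]$ we have $\theta(t)\geq\theta_0/2$. Hence $f\leq\Gamma k$ at those times, with $\Gamma = 10\cdot2^{8/\omega}$. We claim that
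\begin{equation}\label{e:claim}
k^\omega\leq C_1\Lambda V^4
\end{equation}
for some $C_1\geq1$ depending only on $\alpha$ and universal constants.

Suppose that \eqref{e:claim} fails. Then $k\geq C_1V\geq\tau^{-1}$, so \eqref{e:admissible} holds and $P\leq6k$. Fix an integer $p$ with $p\omega\geq N_0+4$, and define $\kappa_j$ and $s_j$ by \eqref{e:steps}. Both $\Gamma$ and $\delta=1/(2p)$ are independent of $C_1$. Thus, for $C_1$ large, Lemma \ref{l:bulk} gives
\[
\cM(\kappa_{j+1},s_{j+1})\leq k^{-\omega}\cM(\kappa_j,s_j).
\]
It follows that $\cM(2k,1/2)\lesssim V^3k^{-p\omega}\leq k^{-N_0-1}$. For $C_1$ large, Proposition \ref{p:small} applies and gives $5k = f(z_0)\leq4k$, a contradiction.

Finally, \eqref{e:claim} implies $K<10\,\theta_0^{8/\omega}k\leq10\,(C_1\Lambda R_0^4)^{1/\omega}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:blowup}]
By \cite[Theorem 1.1]{GH} (see also \cite{GHS}), a Schwartz class solution with finite maximal time satisfies $\int_0^{T_*}\|f(t)\|_{L^\infty}\dd t=\infty$. In particular, $f$ is unbounded. By the maximum principle, $\|f(t)\|_{L^\infty}$ is a subsolution of $y'=y^2$, and therefore $\|f(t)\|_{L^\infty}\geq(T_*-t)^{-1}$. Compare this with Theorem \ref{t:main} on $[0,t]$.
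\end{proof}

\appendix

\section{Comparison with the Kolmogorov equation}\label{s:A}

Given $r,\sigma>0$, let $\nu = r^2/\sigma$, and let $\mathcal K_\rho$ be the solution operator of $\cT u = \nu\Delta_vu$ over a time $\rho$. It evolves the law of the process
\[
W_\rho = v+\sqrt{2\nu}\,\mathsf B_\rho,\qquad X_\rho = x+\int_0^\rho W_{\rho'}\dd\rho',
\]
where $\mathsf B$ is a standard Brownian motion in $\R^3$. The position $X_\rho$ is Gaussian, with mean $x+\rho v$ and covariance $\frac23\nu\rho^3I$. Given $X_\rho$, the velocity $W_\rho$ is Gaussian with covariance $\frac12\nu\rho I$. For $\rho\in[\sigma/2,\sigma]$, the corresponding standard deviations are comparable to $r\sigma$ and $r$.

\begin{lemma}\label{l:kolmogorov}
Let $u$ be Lipschitz and compactly supported in $(-\infty,t_0]\times\R^6$. Suppose that $\cT u\leq\nabla\cdot F+F_0$ for $t<t_0$, with $F,F_0\in L^2$. Then there is a function $e\geq0$ such that
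\[
u(t)\leq\mathcal K_\rho u(t-\rho)+e(t)\qquad\text{a.e., for every }\rho\in(0,\sigma],
\]
and, with norms in $L^2(\{t<t_0\})$ and $C$ an absolute constant,
\[
\|e\|\leq C\Big(r\|\nabla u\|+\frac\sigma r\|F\|+\sigma\|F_0\|\Big).
\]
\end{lemma}

\begin{proof}
We have $\cT u-\nu\Delta_vu\leq\nabla\cdot(F-\nu\nabla u)+F_0$. Since $\mathcal K_\rho$ preserves positivity, Duhamel's formula gives the first assertion with
\[
e(t) = \int_0^\sigma\Big|\mathcal K_\rho\big(\nabla\cdot(F-\nu\nabla u)+F_0\big)(t-\rho)\Big|\dd\rho.
\]
Let $(\xi,\eta)$ be the Fourier variables of $(x,v)$. Up to a measure-preserving shear, $\mathcal K_\rho$ acts by multiplication by
\[
\exp\Big(-\nu\int_0^\rho|\eta-\rho'\xi|^2\dd\rho'\Big)\leq e^{-\nu\rho|\eta|^2/4}.
\]
So $\mathcal K_\rho$ is a contraction in $L^2(\R^6)$, and $\mathcal K_\rho\nabla\cdot$ has norm at most $C(\nu\rho)^{-1/2}$. The estimate for $e$ follows from Minkowski's inequality, since $\int_0^\sigma(\nu\rho)^{-1/2}\dd\rho = 2\sigma/r$ and $\nu\sigma/r=r$.
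\end{proof}

\end{document}
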